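\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{On eventowns of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n$ be even and let $q$ be a prime power. We prove that a family of even-dimensional subspaces of $\F_q^n$ with even-dimensional pairwise intersections is no larger than the family of all subspaces of $\F_{q^2}^{n/2}$. For $n\geq6$ this is the only extremal construction. The same comparison holds for the members of each fixed dimension.

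Thus the maximum is $q^{n^2/8+O(1)}$, while the theorem of Frankl and Graham gives the upper bound $q^{3n^2/16+O(n)}$. The proof rests on a linear programming certificate in the Grassmann scheme.
\end{abstract}

\section{Introduction}

\subsection{The problem for sets}

An \emph{eventown} is a family of subsets of an $n$-set in which any two members, equal or not, share an even number of elements. For even $n$ one can split the ground set into pairs and take all unions of pairs. By the theorem of Berlekamp~\cite{Ber} and Graver~\cite{Gra}, no eventown has more than these $2^{n/2}$ members. The reason is that the incidence vectors of an eventown span a self-orthogonal binary code.

The $k$-uniform problem is more delicate. Unions of pairs give $\binom{n/2}{k/2}$ sets, and this is not always optimal: the extended Hamming code of length $8$ has $14>6$ words of weight $4$. It is optimal when $n$ is large in terms of $k$, by the results of Deza, Erd\H{o}s and Frankl~\cite{DEF} and of Frankl and Tokushige~\cite{FT}. The latter paper also suggests a linear programming proof, which Cherkashin and Prozorov~\cite{CP} completed for $n>10k^7$.

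Parity conditions of this kind have recently been studied for permutations~\cite{BDM,Lin}, lattice paths~\cite{Sha} and multisets~\cite{BD}. For subspaces of a finite vector space, Dey~\cite{Dey} proved an analogue of the companion oddtown theorem over fields of odd order. Here we prove the analogue of the eventown theorem.

\subsection{The problem for vector spaces}

Let $V=\F_q^n$ and put $[a]=(q^a-1)/(q-1)$. We write $\gauss{n}{k}_q$ for the number of $k$-dimensional subspaces of $V$. Subspaces of dimensions $1$, $2$ and $3$ are called points, lines and planes. Two lines are \emph{disjoint} if they have no common point, and a \emph{spread} is a set of lines that partitions the points.

A family $\mathcal E$ of subspaces of $V$ is an \emph{eventown} if
\[
    \dim(A\cap B)\equiv0\pmod2
    \qquad\text{for all }A,B\in\mathcal E,
\]
the case $A=B$ included. It is \emph{$k$-uniform} if all its members have dimension $k$.

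For even $n$, the $\F_q$-structure of $V$ can be extended to the structure of a vector space over $\F_{q^2}$. For any such extension, the $\F_{q^2}$-subspaces form an eventown $\mathcal D$, which we call \emph{Desarguesian}. Its members of $\F_q$-dimension $k$ form a $k$-uniform eventown $\mathcal D_k$ of size $\gauss{n/2}{k/2}_{q^2}$.

The classical proof says very little in this setting. The point sets of the members of an eventown do span a self-orthogonal code modulo a prime divisor of $q+1$. But the resulting bound is exponential in $[n]$, and for large $n$ it exceeds the number of all subspaces. The best earlier bound known to us comes from the theorem of Frankl and Graham~\cite{FG}: a family of $k$-dimensional subspaces with $s$ intersection dimensions has at most $\gauss{n}{s}_q$ members. Together with duality it bounds an eventown by $q^{3n^2/16+O(n)}$, whereas $|\mathcal D|=q^{n^2/8+O(1)}$. We determine the maximum exactly.

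\begin{theorem}\label{th:main}
Let $q$ be a prime power and let $n$ be even. Every eventown $\mathcal E$ in $\F_q^n$ satisfies
\[
    |\mathcal E|\leq\sum_{t=0}^{n/2}\gauss{n/2}{t}_{q^2}.
\]
For $n\geq6$, equality holds if and only if $\mathcal E$ is Desarguesian.
\end{theorem}

In contrast to the case of sets, the natural construction is optimal in every layer.

\begin{theorem}\label{th:uniform}
Let $k=2t\leq n$, and suppose that $n$ is even or $n\geq2k$. Every $k$-uniform eventown $\mathcal F$ in $\F_q^n$ satisfies
\begin{equation}\label{eq:bound}
    |\mathcal F|\leq\prod_{i=0}^{t-1}\frac{q^{n-2i}-1}{q^{k-2i}-1}.
\end{equation}
For even $n$ the right-hand side is $\gauss{n/2}{t}_{q^2}$, and the bound is sharp. If in addition $4\leq k\leq n-4$, then equality holds only for the families $\mathcal D_k$.
\end{theorem}

The product in~\eqref{eq:bound} is the $q$-analogue of the Deza--Erd\H{o}s--Frankl bound for the intersection sizes $0,2,\dots,k-2$. The restriction on $k$ in the last statement is needed, since for $k=2$ every spread is extremal, and for $k=n-2$ so is the dual of every spread.

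The same proof applies to rank-metric codes with even distances. Linear codes with divisible distances were studied by Polverino, Santonastaso, Sheekey and Zullo~\cite{PSSZ}. We do not assume linearity.

\begin{theorem}\label{th:rank}
Let $k$ be even and $m\geq k$. If $\mathcal F$ is a set of $k\times m$ matrices over $\F_q$ such that $\rk(A-B)$ is even for all $A,B\in\mathcal F$, then $|\mathcal F|\leq q^{km/2}$.
\end{theorem}

For even $m$ this bound is attained by the $\F_{q^2}$-linear maps from $\F_{q^2}^{k/2}$ to $\F_{q^2}^{m/2}$.

The upper bounds use Delsarte's method~\cite{Del}. Our certificate has the shape proposed for sets in~\cite{FT}: apart from the constants, it involves only the odd eigenspaces. Its coefficients solve a square linear system, and the difficulty is to show that they are positive. For sets, positivity is obtained in~\cite{CP} from the leading terms of determinants when $n$ is large. We have to reach $q=2$ and $n=2k$, where no large parameter is available. We subtract from each equation a suitable multiple of the preceding one, after which all off-diagonal coefficients have the same sign. The distance distribution of $\mathcal D_k$ then shows that the inverse matrix is nonnegative.

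For uniqueness we first find, as in~\cite{CP}, the number of pairs at distance two in an extremal family. A geometric argument shows that this number forces many intersections of dimension $k-2$ to carry a spread in the quotient. These intersections form an extremal eventown again. Descending to dimension $2$, we arrive at a Desarguesian spread.

\paragraph{Structure of the paper.}
Section~\ref{sec:LP} collects the facts that we need about the two association schemes. In Section~\ref{sec:outline} we derive the upper bounds from a key lemma, which is proved in Section~\ref{sec:key}. The cases of equality are treated in Section~\ref{sec:unique}.

\section{The Delsarte linear programming approach in the Grassmann scheme}\label{sec:LP}

Throughout Sections~\ref{sec:LP}--\ref{sec:key} we assume that
\[
    k=2t\geq2,\qquad m\geq k,\qquad n=k+m.
\]
We treat two distance-regular graphs of diameter $k$ at once, and distinguish them by a parameter $\varepsilon$.
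\begin{itemize}
    \item For $\varepsilon=1$, the graph $\Gamma$ is the Grassmann graph. Its vertices are the $k$-dimensional subspaces of $\F_q^n$, and $\dist(A,B)=k-\dim(A\cap B)$.
    \item For $\varepsilon=0$, it is the bilinear forms graph. Its vertices are the $k\times m$ matrices over $\F_q$, and $\dist(A,B)=\rk(A-B)$.
\end{itemize}
In both cases we have to bound a set of vertices with even mutual distances. Let $N$ be the claimed bound, that is, the right-hand side of~\eqref{eq:bound} for $\varepsilon=1$ and $q^{km/2}$ for $\varepsilon=0$.

The facts below can be found in~\cite[Sections 4.1, 8.4, 9.3 and 9.5]{BCN}. Let $\theta_0>\dots>\theta_k$ be the eigenvalues of $\Gamma$. Multiply the intersection array and the differences $\theta_0-\theta_e$ by $(q-1)^2$ if $\varepsilon=1$, and by $q(q-1)$ if $\varepsilon=0$. They become
\begin{equation}\label{eq:param}
    b_d=q(q^k-q^d)(q^m-q^d),\qquad
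    c_d=(q^d-1)(q^d-\varepsilon),\qquad
    \sigma_e=(q^e-1)(q^{n+1-e}-\varepsilon).
\end{equation}
For a function $g$ on $\{0,\dots,k\}$ put
\[
    (Lg)(d)=b_d\bigl(g(d+1)-g(d)\bigr)+c_d\bigl(g(d-1)-g(d)\bigr).
\]
This is well defined because $c_0=b_k=0$. The \emph{cosine sequence} $\omega_e$ of $\theta_e$ satisfies
\begin{equation}\label{eq:rec}
    \omega_e(0)=1,\qquad L\omega_e=-\sigma_e\omega_e,
\end{equation}
and $\omega_0\equiv1$. We use three standard properties.
\begin{enumerate}
    \item[(P1)] The matrix with entries $\omega_e(\dist(A,B))$ is positive semidefinite. It is a positive multiple of the projection onto the eigenspace of $\theta_e$.
    \item[(P2)] The number $\omega_e(k)$ is nonzero, and the sequence $\omega_e$ has exactly $e$ sign changes. Hence $\omega_e(k)$ has sign $(-1)^e$.
    \item[(P3)] The graph is $Q$-polynomial, and $\omega_1(d)$ is a nonconstant affine function of $q^{-d}$. Hence for $e<k$ the function $q^{-d}\omega_e(d)$ is a linear combination of $\omega_{e-1}$, $\omega_e$ and $\omega_{e+1}$, with a nonzero coefficient at $\omega_{e+1}$. Here $\omega_{-1}=0$.
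\end{enumerate}

The \emph{distance distribution} of a nonempty set $\mathcal F$ of vertices is
\[
    a_d=\frac1{|\mathcal F|}\,\bigl|\{(A,B)\in\mathcal F^2:\dist(A,B)=d\}\bigr|,\qquad 0\leq d\leq k.
\]
Write $\langle a,g\rangle=\sum_da_dg(d)$. Then $a_0=1$ and $\langle a,\omega_0\rangle=|\mathcal F|$, and (P1) gives the Delsarte inequalities
\begin{equation}\label{eq:delsarte}
    \langle a,\omega_e\rangle\geq0,\qquad 1\leq e\leq k.
\end{equation}

\section{Outline of the proof of the upper bounds}\label{sec:outline}

We look for a certificate of the form
\[
    f=\omega_0+\lambda_1\omega_1+\lambda_3\omega_3+\dots+\lambda_{k-1}\omega_{k-1}
\]
that vanishes at all positive even distances. It is provided by the next lemma, whose proof occupies Section~\ref{sec:key}.

\begin{lemma}\label{lm:key}
Consider the system of $t$ equations in $t$ unknowns
\begin{equation}\label{eq:system}
    -\sum_{e\text{ odd}}\omega_e(d)\lambda_e=1,\qquad d=2,4,\dots,k.
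\end{equation}
Then
\begin{enumerate}
    \item[(i)] its matrix is nonsingular;
    \item[(ii)] its solution satisfies $\lambda_e>0$ for $e=1,3,\dots,k-1$.
\end{enumerate}
\end{lemma}

Define a vector $u=(u_0,\dots,u_k)$ by $u_0=1$, $u_d=0$ for odd $d$, and
\begin{equation}\label{eq:u}
    \frac{u_{d+2}}{u_d}=\frac{qb_d}{c_{d+2}}
    =\frac{q^2(q^k-q^d)(q^m-q^d)}{(q^{d+2}-1)(q^{d+2}-\varepsilon)},
    \qquad d=0,2,\dots,k-2.
\end{equation}
All its even entries are positive. For $\varepsilon=1$ and even $m$ it is the distance distribution of $\mathcal D_k$.

\begin{lemma}\label{lm:u}
We have $\langle u,\omega_0\rangle=N$, and $\langle u,\omega_e\rangle=0$ for every odd $e$.
\end{lemma}

\begin{proof}
Let $m$ be even. Comparing~\eqref{eq:u} with~\eqref{eq:param}, we see that $u_0,u_2,\dots,u_k$ are the sizes of the spheres in the graph of the same type with parameters $(q^2,k/2,m/2)$ in place of $(q,k,m)$. This graph has $N$ vertices, so $\sum_du_d=N$. For fixed $q$ and $k$, both sides of this identity are polynomials in $q^m$. Hence it holds for odd $m$ too.

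For the second claim we use a commutator whose kernel was described, for arbitrary Leonard pairs, by Nomura and Terwilliger~\cite{NT}. Let $M$ be the operator of multiplication by $q^{-d}$, and put $T=LM-ML$. Then
\[
    (Tg)(d)=(q-1)q^{-d-1}\bigl(qc_d\,g(d-1)-b_d\,g(d+1)\bigr).
\]
Thus $\langle u,Tg\rangle$ involves only the values $g(d+1)$ with $d=0,2,\dots,k-2$, and the coefficient of such a value is
\[
    (q-1)q^{-d-2}(u_{d+2}c_{d+2}-qu_db_d)=0.
\]
So $\langle u,Tg\rangle=0$ for every $g$.

On the other hand, $T\omega_e=(L+\sigma_e)M\omega_e$. By (P3) and~\eqref{eq:rec}, for $e<k$ this is a combination of $\omega_{e-1}$ and $\omega_{e+1}$ alone. The coefficient of $\omega_{e+1}$ is nonzero because $\sigma_e\neq\sigma_{e+1}$. Taking $e=0,2,\dots,k-2$ in turn, we obtain $\langle u,\omega_1\rangle=0$, then $\langle u,\omega_3\rangle=0$, and so on.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{th:main}--\ref{th:rank}]
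Let $f$ be the certificate given by Lemma~\ref{lm:key}. It vanishes at $2,4,\dots,k$, so $f(0)=\langle u,f\rangle=N$ by Lemma~\ref{lm:u}. If all distances in a nonempty set $\mathcal F$ are even, then by~\eqref{eq:delsarte}
\begin{equation}\label{eq:main}
    N=f(0)=\langle a,f\rangle=|\mathcal F|+\sum_{e\text{ odd}}\lambda_e\langle a,\omega_e\rangle\geq|\mathcal F|.
\end{equation}
This proves Theorem~\ref{th:rank}, and also~\eqref{eq:bound} for $n\geq2k$, the case $k=0$ being trivial.

Now let $n$ be even, and let $A^\perp\subseteq V^*$ be the annihilator of $A$. Since
\[
    \dim(A^\perp\cap B^\perp)=n-\dim A-\dim B+\dim(A\cap B),
\]
the map $A\mapsto A^\perp$ sends $k$-uniform eventowns to $(n-k)$-uniform eventowns and preserves distances. The symmetry of the Gaussian coefficients gives~\eqref{eq:bound} for $k>n/2$. Summing over all even $k$, we get the bound of Theorem~\ref{th:main}.
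\end{proof}

\section{Proof of Lemma~\ref{lm:key}}\label{sec:key}

\subsection{Estimates for the cosine sequences}

We bound the ratio $\omega_e(d)/\omega_e(d-2)$ from below when $e+d\leq k-1$, and from above when $e+d\geq k+3$. The eigenvalues of these schemes were estimated, for other purposes, by Brouwer, Cioab\u{a}, Ihringer and McGinnis~\cite{BCIM}. We work directly with the recurrence~\eqref{eq:rec}, running it forwards in the first range and backwards in the second.

\begin{lemma}\label{lm:low}
Let $e\geq1$, $d\geq2$ and $e+d\leq k-1$. Then
\[
    \omega_e(d)\geq\tfrac14q^{-2e}\omega_e(d-2)>0.
\]
\end{lemma}

\begin{proof}
Put $y_r=q^{er}\omega_e(r)$. By~\eqref{eq:rec},
\[
    b_ry_{r+1}=q^e(b_r+c_r-\sigma_e)y_r-q^{2e}c_ry_{r-1}.
\]
Let $r\geq0$ be such that $i:=k-e-r\geq2$. From~\eqref{eq:param} and $m\geq k$ we have
\[
    q^{n+1}-2q^{m+r+1}\leq b_r\leq q^{n+1},\qquad
    0\leq c_r\leq q^{2r},\qquad
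    \sigma_e\leq q^{n+1}-q^{n+1-e},
\]
and $b_r>0$. Therefore
\[
    q^e(b_r+c_r-\sigma_e)\geq q^{n+1}(1-2q^{-i}),\qquad
    q^{2e}c_r\leq q^{2k-2i}\leq q^{n+1}q^{-2i-1}.
\]
Suppose that $y_r>0$, and that either $r=0$ or $0<y_{r-1}\leq\frac32y_r$. Since $q\geq2$, we obtain
\[
    y_{r+1}\geq\Bigl(1-2^{1-i}-\tfrac32\cdot2^{-2i-1}\Bigr)y_r.
\]
The factor exceeds $\frac23$ for $i\geq3$, and it equals $\frac{29}{64}>\frac38$ for $i=2$. By induction on $r$, the numbers $y_0,\dots,y_d$ are positive, $y_{d-1}\geq\frac23y_{d-2}$ and $y_d\geq\frac38y_{d-1}$. Hence $y_d\geq\frac14y_{d-2}$.
\end{proof}

\begin{lemma}\label{lm:high}
Let $e\leq k-1$, $d\leq k$ and $e+d\geq k+3$. Then $\omega_e(d)$ and $\omega_e(d-2)$ are nonzero, both have sign $(-1)^{e+k-d}$, and
\begin{equation}\label{eq:high}
    \frac{\omega_e(d)}{\omega_e(d-2)}\leq\frac{21}{5(q^{m-d+1}-1)(q^{m-d+2}-1)}.
\end{equation}
Moreover, for $d=k$ this ratio is less than $1$.
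\end{lemma}

\begin{proof}
We first remove the oscillation. For $1\leq r\leq k$ put
\[
    s_r=\frac{q^r-\varepsilon}{q^{m+1}-q^r},\qquad
    \beta_r=(q^k-q^r)(q^{r+1}-\varepsilon),\qquad
    \gamma_r=(q^r-1)(q^{m+1}-q^r).
\]
Then $\gamma_r=c_r/s_r$, $\beta_k=0$, and $\beta_r=b_rs_{r+1}$ for $r<k$. Furthermore,
\[
    (b_r+\beta_r)+(c_r+\gamma_r)=(q^k-q^r)(q^{m+1}-\varepsilon)+(q^r-1)(q^{m+1}-\varepsilon)=\sigma_k.
\]
Define $h_r$ by $\omega_e(r)=(-1)^rs_1\cdots s_rh_r$. The recurrence~\eqref{eq:rec} takes the form
\begin{equation}\label{eq:h}
    \gamma_r(h_r-h_{r-1})=(\sigma_k-\sigma_e)h_r+\beta_r(h_{r+1}-h_r),
\end{equation}
where $\sigma_k-\sigma_e=(q^{k-e}-1)(q^{m+1}-\varepsilon q^e)$.

We claim that for every $r\leq k$ with $j:=e+r-k\geq2$ one has $h_r\neq0$ and
\begin{equation}\label{eq:eta}
    0\leq\eta_r\leq\frac2{2^j-1},\qquad\text{where }\eta_r:=1-\frac{h_{r-1}}{h_r}.
\end{equation}
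We use downward induction on $r$. For $r=k$ we have $h_k\neq0$ by (P2), and we put $\xi=0$. For $r<k$ the induction hypothesis gives $h_r=(1-\eta_{r+1})h_{r+1}\neq0$, and we put
\[
    \xi=\frac{h_{r+1}}{h_r}-1=\frac{\eta_{r+1}}{1-\eta_{r+1}}.
\]
In both cases $0\leq\xi\leq2/(2^{j+1}-3)$, and~\eqref{eq:h} reads
\[
    \gamma_r\eta_r=\sigma_k-\sigma_e+\beta_r\xi.
\]
In particular, $\eta_r\geq0$. Let $w=1-q^{r-m-1}$, so that $\frac12\leq w\leq1$. Then
\[
    \frac{\gamma_r}{q^{m+r+1}}=(1-q^{-r})w,\qquad
    \frac{\sigma_k-\sigma_e}{q^{m+r+1}}\leq q^{-j}-q^{-r},\qquad
    \frac{\beta_r}{q^{m+r+1}}\leq1-q^{r-m}\leq2w-1.
\]
Thus $(1-q^{-r})w\eta_r\leq Y-q^{-r}$, where $Y=2^{-j}+(2w-1)\xi\leq\frac14+\frac25$. As $Y<1$, we have $Y-q^{-r}<(1-q^{-r})Y$, and so
\begin{equation}\label{eq:step}
    \eta_r<\frac{2^{-j}+(2w-1)\xi}{w}.
\end{equation}
The right-hand side is an affine function of $1/w\in[1,2]$. Consequently,
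\[
    \eta_r<\max\Bigl\{\frac1{2^j}+\frac2{2^{j+1}-3},\ \frac2{2^j}\Bigr\}\leq\frac2{2^j-1}.
\]
For the first term of the maximum, the last inequality is equivalent to $2^j\geq3$. This proves~\eqref{eq:eta}.

In the range of the claim we now have
\[
    \frac{\omega_e(r)}{\omega_e(r-1)}=-\frac{s_r}{1-\eta_r}<0.
\]
This range includes $r=d-1,\dots,k$, so the statement on signs follows from (P2). Next,
\[
    \frac{\omega_e(d)}{\omega_e(d-2)}=\frac{s_ds_{d-1}}{(1-\eta_d)(1-\eta_{d-1})}.
\]
By~\eqref{eq:eta} we have $\eta_d\leq\frac27$ and $\eta_{d-1}\leq\frac23$. Together with $s_r\leq1/(q^{m-r+1}-1)$ this gives~\eqref{eq:high}.

Finally, let $d=k$, so that $e\geq3$. The bound~\eqref{eq:high} is at most $\frac{21}{80}$ unless $q=2$ and $m=k$. In that case $s_ks_{k-1}\leq\frac13$. Applying~\eqref{eq:step} first with $r=k$, $w=\frac12$, $\xi=0$, and then with $r=k-1$, $w=\frac34$, $\xi<\frac13$, we get
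\[
    \eta_k<\frac14,\qquad
    \eta_{k-1}<\frac43\Bigl(\frac14+\frac16\Bigr)=\frac59.
\]
Hence the ratio is less than $\frac13\cdot\frac43\cdot\frac94=1$.
\end{proof}

\subsection{Proof of the key lemma}

In this subsection $d\in\{2,4,\dots,k\}$ and $e\in\{1,3,\dots,k-1\}$. Since $e+d$ is odd, Lemmas~\ref{lm:low} and~\ref{lm:high} cover all pairs except those with $e+d=k+1$.

\begin{proposition}\label{pr:rho}
There are numbers $\rho_d\in[0,1)$ with $\rho_2=0$ such that
\[
    z_{d,e}:=\rho_d\,\omega_e(d-2)-\omega_e(d)\leq0
    \qquad\text{whenever }e+d\neq k+1.
\]
\end{proposition}

\begin{proof}
For $d=2$ only the case $e+d\leq k-1$ occurs, and then $\omega_e(2)>0$ by Lemma~\ref{lm:low}.

For $d=k\geq4$ only the case $e\geq3$ occurs. By Lemma~\ref{lm:high}, the numbers $\omega_e(k)$ and $\omega_e(k-2)$ are negative and their ratio is less than $1$. We take for $\rho_k$ the largest of these ratios.

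For $4\leq d\leq k-2$ put $x=k-d\geq2$ and $\rho_d=\frac14q^{2-2x}$. If $e+d\leq k-1$, then $e\leq x-1$, and the claim follows from Lemma~\ref{lm:low}. If $e+d\geq k+3$, then $\omega_e(d)$ and $\omega_e(d-2)$ are negative. Since $m\geq k$ and
\[
    (q^{x+1}-1)(q^{x+2}-1)\geq\frac78\cdot\frac{15}{16}\,q^{2x+3}\geq\frac{105}4\,q^{2x-2},
\]
inequality~\eqref{eq:high} bounds their ratio by $\frac4{25}q^{2-2x}<\rho_d$. So $z_{d,e}\leq0$ in this case as well.
\end{proof}

For every $d\geq4$, subtract from equation $d$ of~\eqref{eq:system} the original equation $d-2$ multiplied by $\rho_d$. This transformation is unitriangular, and it gives the equivalent system
\begin{equation}\label{eq:new}
    \sum_ez_{d,e}\lambda_e=1-\rho_d,\qquad d=2,4,\dots,k.
\end{equation}
Define positive weights by $v_k=u_k$ and $v_d=u_d+\rho_{d+2}v_{d+2}$ for $d<k$. Using $\rho_2=0$ and Lemma~\ref{lm:u}, we find for every odd $e$ that
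\[
    \sum_dv_dz_{d,e}=-\sum_{d\geq2}u_d\,\omega_e(d)=u_0\,\omega_e(0)=1.
\]

Let $Z$ be the matrix $(v_dz_{d,e})$, with the columns ordered so that the entries with $e+d=k+1$ lie on the diagonal. Its off-diagonal entries are nonpositive, and all its column sums equal $1$. We finish with the standard argument for $M$-matrices~\cite[Chapter~6]{BP}. Let $\Delta$ be the diagonal part of $Z$; its diagonal entries are at least $1$. Then $Z=(I-R)\Delta$, where $R$ is nonnegative and has all column sums less than $1$. Hence $Z$ is invertible, and
\[
    Z^{-1}=\Delta^{-1}(I+R+R^2+\cdots)
\]
is a nonnegative matrix with positive diagonal. This proves (i). By~\eqref{eq:new}, the solution is the image under $Z^{-1}$ of the vector with positive entries $v_d(1-\rho_d)$. This proves (ii). \qed

\section{Uniqueness}\label{sec:unique}

In this section $n$ and $k$ are even and $m=n-k$. We no longer assume that $m\geq k$. A $k$-uniform eventown is \emph{extremal} if it has $\gauss{n/2}{k/2}_{q^2}$ members.

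\subsection{The distance distribution of an extremal family}

Let $\mathcal F$ be extremal, and suppose first that $2\leq k\leq m$. Then~\eqref{eq:main} is an equality. All $\lambda_e$ are positive, so $\langle a,\omega_e\rangle=0$ for every odd $e$. By Lemma~\ref{lm:u}, the vector $a-u$ is orthogonal to all these $\omega_e$. It is supported on $\{2,4,\dots,k\}$, so Lemma~\ref{lm:key}(i) gives $a=u$. In particular,
\begin{equation}\label{eq:a2}
    a_2=\frac{q^2[k][m]}{(q+1)^2}.
\end{equation}
This expression is symmetric in $k$ and $m$. Passing to annihilators, we see that it is valid whenever $2\leq k\leq n-2$.

\subsection{Geometric argument}

Let $\mathcal F$ be a $k$-uniform eventown with $4\leq k\leq n-4$, and put
\[
    \kappa=\frac{q^2[m]}{q+1}.
\]
Since $m$ is even and $m\geq4$, the number $\kappa$ is a multiple of $q^2$ and $\kappa\geq q^2(q^2+1)$.

Let $U$ be a subspace of dimension $k-2$. The members of $\mathcal F$ that contain $U$ give pairwise disjoint lines in $V/U$, so there are at most $[m+2]/(q+1)=\kappa+1$ of them. We call $U$ \emph{full} if there are exactly $\kappa+1$, that is, if these lines form a spread of $V/U$.

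For $A\in\mathcal F$ and a hyperplane $H$ of $A$ put
\[
    \mathcal N(A,H)=\{B\in\mathcal F:\dim(A\cap B)=k-2,\ A\cap B\subset H\}.
\]

\begin{lemma}\label{lm:local}
We have $|\mathcal N(A,H)|\leq\kappa$. If equality holds, then $H$ contains a full subspace.
\end{lemma}

\begin{proof}
Split $\mathcal N=\mathcal N(A,H)$ into classes according to the subspace $A\cap B$. If all members of $\mathcal N$ meet $A$ in the same subspace $U$, then all members of $\mathcal N\cup\{A\}$ contain $U$, and both claims follow. Suppose that there are at least two classes. We show that $|\mathcal N|<\kappa$.

For $B\in\mathcal N$ we have $\dim(B+H)=k+1$, so $\ell(B)=(B+H)/H$ is a line in the $(m+1)$-dimensional space $V/H$. Distinct members give distinct lines, because two hyperplanes of $B+H$ meet in the odd dimension $k-1$. If $B$ and $B'$ lie in different classes, then $H=(A\cap B)+(A\cap B')\subseteq B+B'$. Therefore
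\[
    \dim\bigl(\ell(B)+\ell(B')\bigr)=\dim(B+B')-(k-1)
\]
is odd, and the lines $\ell(B)$ and $\ell(B')$ meet in a point.

Each class has at most $q^2+q$ members. Indeed, consider the class of a subspace $U$, and fix $B'\in\mathcal N$ outside it. For every $B$ in the class, $\ell(B)$ meets $\ell(B')$, so $B\cap(B'+H)$ is not contained in $H$. Thus the line $B/U$ meets the plane $(B'+H)/U$. The line $A/U$ meets this plane too, in the point $H/U$. All these lines are pairwise disjoint, and a plane has $q^2+q+1$ points.

Suppose that two lines $\ell(B_1)$ and $\ell(B_2)$ are disjoint. Then $B_1$ and $B_2$ lie in the same class, and every member of another class gives a line that meets both of them. There are $(q+1)^2$ such lines, so
\[
    |\mathcal N|\leq q^2+q+(q+1)^2<q^2(q^2+1)\leq\kappa.
\]
Otherwise the lines $\ell(B)$ meet pairwise, and hence they are concurrent or coplanar. Then $|\mathcal N|\leq\max\{[m],[3]\}=[m]<\kappa$, as $q^2>q+1$.
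\end{proof}

\begin{proposition}\label{pr:descent}
Let $\mathcal F$ be an extremal $k$-uniform eventown with $4\leq k\leq n-4$, and let $\mathcal F'$ be the family of its full subspaces. Then
\begin{enumerate}
    \item[(i)] a subspace that meets every member of $\mathcal F$ in even dimension also meets every member of $\mathcal F'$ in even dimension;
    \item[(ii)] $\mathcal F'$ is an extremal $(k-2)$-uniform eventown.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be a subspace as in (i), let $U\in\mathcal F'$, and put $\overline X=(X+U)/U$. For $B\in\mathcal F$ containing $U$, the modular law gives
\[
    \dim\bigl(\overline X\cap(B/U)\bigr)=\dim(X\cap B)-\dim(X\cap U).
\]
If $\dim(X\cap U)$ is odd, then $\overline X$ meets every line of the spread of $V/U$ in exactly one point. So $\overline X$ has $\kappa+1\equiv1\pmod{q^2}$ points. But the number of points in a subspace of dimension at least $2$ is congruent to $1+q$ modulo $q^2$. This contradiction proves (i).

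Applying (i) to the members of $\mathcal F$, we see that every $U\in\mathcal F'$ meets all of them in even dimension. Applying (i) to $U$, we see that $\mathcal F'$ is an eventown.

It remains to find its size. A subspace of codimension $2$ in $A\in\mathcal F$ lies in $q+1$ of the $[k]$ hyperplanes of $A$. By~\eqref{eq:a2}, the average of $|\mathcal N(A,H)|$ over all pairs $(A,H)$ is $(q+1)a_2/[k]=\kappa$. Lemma~\ref{lm:local} now shows that every hyperplane of every $A\in\mathcal F$ contains a full subspace. So each $A$ contains at least $[k]/(q+1)$ full subspaces, while each full subspace lies in $[m+2]/(q+1)$ members of $\mathcal F$. Hence
\[
    |\mathcal F'|\geq\frac{[k]}{[m+2]}\gauss{n/2}{k/2}_{q^2}=\gauss{n/2}{k/2-1}_{q^2},
\]
and equality holds by~\eqref{eq:bound}.
\end{proof}

A spread is \emph{normal} if the span of any two of its lines is a union of its lines. We use the classical theorem that, for $n\geq6$, every normal spread of $\F_q^n$ is the set of one-dimensional $\F_{q^2}$-subspaces for some $\F_{q^2}$-structure extending the given one. See Barlotti and Cofman~\cite{BC}, and also~\cite{Lun}.

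\begin{lemma}\label{lm:spread}
Let $n\geq6$ and let $\mathcal S$ be a spread of $V$. Suppose that at least $\gauss{n/2}{2}_{q^2}$ subspaces of dimension $4$ meet every line of $\mathcal S$ in even dimension. Then the subspaces that meet every line of $\mathcal S$ in even dimension form a Desarguesian eventown.
\end{lemma}

\begin{proof}
A nonzero subspace meets every line of $\mathcal S$ in even dimension if and only if it is a union of lines of $\mathcal S$. A $4$-dimensional subspace of this kind contains $q^2+1$ lines of $\mathcal S$ and is spanned by any two of them. Since $|\mathcal S|=(q^n-1)/(q^2-1)$, we have
\[
    \gauss{n/2}{2}_{q^2}\binom{q^2+1}{2}=\binom{|\mathcal S|}{2}.
\]
Thus every pair of lines of $\mathcal S$ spans such a subspace, and $\mathcal S$ is normal. For the corresponding $\F_{q^2}$-structure, a nonzero $\F_q$-subspace is a union of lines of $\mathcal S$ exactly when it is an $\F_{q^2}$-subspace.
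\end{proof}

\begin{proof}[Proof of uniqueness in Theorems~\ref{th:main} and~\ref{th:uniform}]
An extremal $2$-uniform eventown consists of $[n]/(q+1)$ pairwise disjoint lines, so it is a spread.

Let $n\geq6$ and let $\mathcal E$ attain the bound of Theorem~\ref{th:main}. Then each of its even-dimensional layers is extremal. Its lines form a spread, and its $4$-dimensional members show that Lemma~\ref{lm:spread} applies. Hence $\mathcal E$ is contained in a Desarguesian eventown, and the two families have the same size.

Now let $\mathcal F_k$ be an extremal $k$-uniform eventown with $4\leq k\leq n-4$. Repeated use of Proposition~\ref{pr:descent}(ii) gives extremal eventowns $\mathcal F_k,\mathcal F_{k-2},\dots,\mathcal F_2$, the last of which is a spread. By Proposition~\ref{pr:descent}(i), applied along this chain, the members of $\mathcal F_4$ and of $\mathcal F_k$ meet every line of $\mathcal F_2$ in even dimension. By Lemma~\ref{lm:spread}, we have $\mathcal F_k\subseteq\mathcal D_k$ for some Desarguesian eventown $\mathcal D$. Comparing sizes, we get $\mathcal F_k=\mathcal D_k$.
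\end{proof}

\begin{remark}
For odd $n$, Theorem~\ref{th:main} in dimensions $n-1$ and $n+1$ shows that the largest eventown in $\F_q^n$ has $q^{n^2/8+O(n)}$ members. We have not determined the exact value. Unlike for sets, the last coordinate cannot always be discarded. The space $\F_q^5$ contains $q^3+1$ pairwise disjoint lines~\cite{Beu}, whereas an eventown in $\F_q^4$ has at most $q^2+3$ members.

One may also require all intersection dimensions to be divisible by some $\ell\geq3$. For sets, Frankl and Odlyzko~\cite{FO} showed that unions of blocks are then no longer optimal. We do not know whether the $\F_{q^\ell}$-subspaces are optimal when $\ell$ divides $n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} A.~Banerjee and A.~Dewan. An eventown result for multisets. arXiv:2610.21636, 2026.

\bibitem{BDM} A.~Banerjee, A.~Dewan, and R.~Mishra. Even-intersecting families of permutations. arXiv:2609.21645, 2026.

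\bibitem{BC} A.~Barlotti and J.~Cofman. Finite Sperner spaces constructed from projective and affine spaces. \emph{Abh. Math. Sem. Univ. Hamburg}, 40:231--241, 1974.

\bibitem{Ber} E.~R. Berlekamp. On subsets with intersections of even cardinality. \emph{Canad. Math. Bull.}, 12:471--474, 1969.

\bibitem{BP} A.~Berman and R.~J. Plemmons. \emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.

\bibitem{Beu} A.~Beutelspacher. Partial spreads in finite projective spaces and partial designs. \emph{Math. Z.}, 145:211--229, 1975.

\bibitem{BCIM} A.~E. Brouwer, S.~M. Cioab\u{a}, F.~Ihringer, and M.~McGinnis. The smallest eigenvalues of Hamming graphs, Johnson graphs and other distance-regular graphs with classical parameters. \emph{J. Combin. Theory Ser. B}, 133:88--121, 2018.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier. \emph{Distance-Regular Graphs}. Springer, 1989.

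\bibitem{CP} D.~Cherkashin and P.~Prozorov. On uniform eventowns. arXiv:2608.06248, 2026.

\bibitem{Del} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{Dey} H.~K. Dey. $q$-analogues of Fisher's inequality and oddtown theorem. arXiv:2505.15664, 2025.

\bibitem{DEF} M.~Deza, P.~Erd\H{o}s, and P.~Frankl. Intersection properties of systems of finite sets. \emph{Proc. London Math. Soc.}, 36:369--384, 1978.

\bibitem{FG} P.~Frankl and R.~L. Graham. Intersection theorems for vector spaces. \emph{European J. Combin.}, 6:183--187, 1985.

\bibitem{FO} P.~Frankl and A.~M. Odlyzko. On subsets with cardinalities of intersections divisible by a fixed integer. \emph{European J. Combin.}, 4:215--220, 1983.

\bibitem{FT} P.~Frankl and N.~Tokushige. Uniform eventown problems. \emph{European J. Combin.}, 51:280--286, 2016.

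\bibitem{Gra} J.~E. Graver. Boolean designs and self-dual matroids. \emph{Linear Algebra Appl.}, 10:111--128, 1975.

\bibitem{Lin} N.~Lindzey. An eventown result for permutations. arXiv:2601.12613, 2026.

\bibitem{Lun} G.~Lunardon. Normal spreads. \emph{Geom. Dedicata}, 75:245--261, 1999.

\bibitem{NT} K.~Nomura and P.~Terwilliger. The determinant of $AA^*-A^*A$ for a Leonard pair $A,A^*$. \emph{Linear Algebra Appl.}, 416:880--889, 2006.

\bibitem{PSSZ} O.~Polverino, P.~Santonastaso, J.~Sheekey, and F.~Zullo. Divisible linear rank metric codes. arXiv:2211.08180, 2022.

\bibitem{Sha} U.~Shankar. Oddtown and eventown theorems for lattice paths. arXiv:2607.23117, 2026.

\end{thebibliography}

\end{document}
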